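\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Zb}{\bar Z}
\newcommand{\Wb}{\overline W}
\newcommand{\Boxw}{\widetilde\Box}
\newcommand{\Hw}{\tilde H}
\newcommand{\Gw}{\tilde G}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Heat kernels for the weighted $\dbar$-problem]
{Heat Kernel Estimates for the Weighted $\dbar$-Problem:\\ a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

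\begin{abstract}
We revisit Raich's pointwise bounds for the heat kernel of the weighted $\dbar$-Laplacian on $\C$ and for its derivatives in time, space, and the parameter. For a subharmonic, nonharmonic polynomial weight $p$, we show that the main estimate holds as stated if and only if $\triangle p$ is constant. Only its large-time factor is at fault. We correct that factor and prove the resulting estimate for every $p$, by differentiating the Brownian bridge formula for the kernel. The proof needs no Duhamel expansion, commutator identities, or cancellation conditions. Corrected estimates for the companion heat kernels follow by integrating in time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim in this article is a short proof of the heat kernel estimates for the weighted $\dbar$-problem in \cite{Rai12}. The main theorem of that paper cannot be proved exactly as stated, because it claims more decay in time than the kernel has. We determine the weights for which it is true and prove it for them. For all weights we prove a corrected theorem, with the same derivatives, the same powers of the time and size functions, and the same Gaussian decay.

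\subsection{The set-up}
Fix a subharmonic, nonharmonic polynomial $p:\C\to\R$ and a parameter $\tau>0$. Put $V=p_{z\bar z}\geq0$ and $d=2+\deg V$. The kernels will be differentiated with the five operators
\begin{equation}\label{eq:ops}
\Zb=\p_{\bar z}+\tau p_{\bar z}(z),\quad Z=\p_z-\tau p_z(z),\quad
\Wb=\p_{\bar w}-\tau p_{\bar w}(w),\quad W=\p_w+\tau p_w(w),\quad M=\p_\tau-iT(w,z),
\end{equation}
where $T(w,z)=-2\Imm\sum_{j\geq1}A_{j0}(z)(w-z)^j$ and $A_{jk}=\frac1{j!k!}\p_z^j\p_{\bar z}^kp$. As in \cite{Rai12}, $Y^J\in(n,\ell)$ means that $Y^J$ is a product, in any order, of $n$ copies of $M$ and $\ell$ of the other four operators. The size functions are
\[
\Lambda(z,\delta)=\sum_{j,k\geq1}|A_{jk}(z)|\delta^{j+k},\qquad
\mu(z)=\mu_p(z,1/\tau)=\min_{j,k\geq1}|\tau A_{jk}(z)|^{-\frac1{j+k}},\qquad
\Delta=\min\{\mu(z),s^{1/2}\}.
\]
The function $\mu$ is continuous, positive and bounded, and $\mu^{-2}\geq\tau V$.

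Close $\Zb$ in $L^2(\C)$ and let $\Box=\Zb\Zb^*=-\Zb Z$ and $\Boxw=\Zb^*\Zb=-Z\Zb$. Let $S$ be the orthogonal projection onto $\ker\Zb$, with kernel $S(z,w)$. We write $H=H_{\tau p}$, $\Hw$ and $\Gw$ for the kernels of $e^{-s\Box}$, $e^{-s\Boxw}$ and $e^{-s\Boxw}(I-S)$.

\subsection{The estimate in question}
Theorem 4.2 of \cite{Rai12} asserts that for $Y^J\in(n,\ell)$ and $k\geq0$,
\begin{equation}\label{eq:claim}
|\p_s^kY^JH(s,z,w)|\leq C\frac{\Lambda(z,\Delta)^n}{s^{1+k+\ell/2}}\,
e^{-c\frac{|z-w|^2}s}\,e^{-c\frac s{\mu(z)^2}}\,e^{-c\frac s{\mu(w)^2}}.
\end{equation}
This fails for $p=|z|^4$ and $\tau=1$, even with no derivatives. On radial functions, $\Box$ then agrees with $-\frac14\triangle+4|z|^2+4|z|^6$. That operator has a bounded, strictly positive, radial ground state $\phi$, with eigenvalue $\lambda$, say. Since $\mu(z)^{-2}\geq4|z|^2$, \eqref{eq:claim} would give
\[
e^{-\lambda s}\phi(z)=\int_\C H(s,z,w)\phi(w)\,dA(w)\leq C\|\phi\|_\infty\,e^{-4c|z|^2s}.
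\]
Fixing $z$ with $4c|z|^2>\lambda$ and letting $s\to\infty$ gives a contradiction. The reason is that, given enough time, heat can travel from $z$ to a region where it is absorbed more slowly, and then return. The corrected estimate allows for this.

\section{Discussion of earlier work}\label{sec:background}

\subsection{Derivatives in the parameter}
The proof in \cite{Rai12} is a double induction on size and cancellation conditions, based on Duhamel's principle. It aims first at \eqref{eq:claim} with $(s/\mu^2)^\epsilon$ in place of $s/\mu^2$, for an unspecified $\epsilon=\epsilon(n,\ell)$. It then reaches $\epsilon=1$ by interpolating with the case $n=0$, which is quoted from \cite[Theorem 1]{Rai06}. The example above contradicts this quoted result. Boggess and Raich \cite{BoRa13} use another Duhamel recursion to track how the constants depend on $n$. We use no estimate from these papers.

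\subsection{Schr\"odinger operators}
Berndtsson \cite{Ber96} studied $\Box$ as a magnetic Schr\"odinger operator, and \cite{Rai06} derives the Gaussian bound for $H$ itself from the Feynman--Kac--It\^o formula. Rescaling the Brownian bridge in that formula is a familiar device in small-time expansions. Our observation is that for a polynomial weight the rescaled action is a polynomial, so the formula controls all derivatives at all times.

For the undifferentiated kernel, stretched exponential decay in $s/\mu^2$ is due to Kurata \cite{Kur00}. The use of Brownian paths to prove such decay goes back at least to Carmona \cite{Car78}. The competition between staying and travelling is well known for confining scalar potentials; see \cite{BaKa,ChWa}.

\subsection{Other borrowed ideas}
The metric $\rho$ below, its comparison with $\mu$, and the decay of $S(z,w)$ like $e^{-c\rho}$ are due to Christ \cite{Chr91}. Rescaling to a compact family of polynomials is standard in finite type geometry \cite{NRSW89}. The relation between $H$ and $\Hw$ in Section \ref{sec:tilde} comes from \cite{Rai07}, and the idea of integrating it in time comes from \cite{BoRa13}.

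\section{Results}\label{sec:results}

From now on, positive constants $c$ depend only on $d$, while $C$ and $N$ depend only on $d$ and the number of derivatives, unless we say otherwise. Define
\[
\rho(z,w)=\inf_\gamma\int_\gamma\frac{|d\zeta|}{\mu(\zeta)},\qquad
\D(s,z,w)=\inf_{\xi\in\C}\Big\{\rho(z,\xi)+\frac s{\mu(\xi)^2}+\rho(\xi,w)\Big\},
\]
where $\gamma$ runs over piecewise smooth paths from $z$ to $w$. Thus $\D$ is the least cost of going to some point $\xi$, waiting there for time $s$, and going on to $w$. It is symmetric in $z,w$ and nondecreasing in $s$, and
\begin{equation}\label{eq:Drho}
\rho(z,w)+s\inf\mu^{-2}\leq\D(s,z,w)\leq\rho(z,w)+s\mu(z)^{-2}.
\end{equation}

\begin{thm}\label{thm:main}
The kernel $H$ is smooth in $(s,z,w,\tau)$ for $s,\tau>0$. For $Y^J\in(n,\ell)$ and $k\geq0$,
\begin{equation}\label{eq:main}
|\p_s^kY^JH(s,z,w)|\leq C\frac{\Lambda(z,\Delta)^n}{s^{1+k+\ell/2}}\,
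e^{-\frac{|z-w|^2}{4s}}\,e^{-c\D(s,z,w)}.
\end{equation}
\end{thm}

Combining this with \eqref{eq:Drho} and Lemma \ref{lem:size}(e) below gives an explicit form.

\begin{cor}\label{cor:explicit}
In \eqref{eq:main}, $\D(s,z,w)$ may be replaced by
\[
\Big(\frac s{\mu(z)^2}\Big)^{\frac1{d-1}}+\Big(\frac s{\mu(w)^2}\Big)^{\frac1{d-1}}+s\inf\mu^{-2}+\rho(z,w).
\]
In particular, \eqref{eq:claim} holds if $\triangle p$ is constant, that is, if $d=2$.
\end{cor}

So the intermediate estimate of \cite{Rai12} is true, with $\epsilon=1/(d-1)$ for all $n$ and $\ell$. The next result shows that the large-time rate $\inf\mu^{-2}$ is optimal, up to a constant factor, on every open set.

\begin{prop}\label{prop:false}
Fix $p$ and $\tau$, and let $U\subset\C$ be open and nonempty. If $\sup_{z,w\in U}|H(s,z,w)|=O(e^{-\lambda s})$ as $s\to\infty$, then $\lambda\leq C\inf_\C\mu^{-2}$. Consequently, if $\triangle p$ is not constant, then \eqref{eq:claim} with $k=n=\ell=0$ fails for every choice of positive constants.
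\end{prop}

We also recover the implication that \cite{Rai12} sets out to prove, from the undifferentiated estimate to the differentiated ones. It holds locally.

\begin{prop}\label{prop:transfer}
Fix $(s,z,w,\tau)$. Suppose that \eqref{eq:claim} with $k=n=\ell=0$ holds, with constants $C_0,c_0$, at all $(s,z',w',\tau')$ satisfying
\[
|z'-z|\leq\mu(z),\qquad|w'-w|\leq\mu(w),\qquad0\leq\tau'-\tau\leq\Lambda(z,s^{1/2})^{-1}.
\]
Then \eqref{eq:claim} holds at $(s,z,w,\tau)$ for all $k,n,\ell$, with constants that depend also on $C_0,c_0$.
\end{prop}

Our last theorem corresponds to Theorems 4.4 and 4.5 of \cite{Rai12}.

\begin{thm}\label{thm:tilde}
For $Y^J\in(n,\ell)$,
\begin{align}
|Y^J\Hw(s,z,w)|&\leq C\frac{\Lambda(z,\Delta)^n}{\Delta^{2+\ell}}\,e^{-c\frac{|z-w|^2}s}\,e^{-c\rho(z,w)},\label{eq:Hw}\\
|Y^J\Gw(s,z,w)|&\leq\frac C{\tau^n}\,e^{-c\D(s,z,w)}
\max\bigg\{\frac{e^{-c|z-w|^2/s}}{s^{1+\ell/2}},\frac1{\mu(w)^{2+\ell}}\bigg\}.\label{eq:Gw}
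\end{align}
If $\p_s^kY^JS=0$, then $\p_s^kY^J\Hw=\p_s^kY^J\Gw$ obeys the bound \eqref{eq:main}, with $c$ in place of $\frac14$.
\end{thm}

\begin{rem}
The versions of \eqref{eq:Hw} and \eqref{eq:Gw} in \cite{Rai12} contain a factor $e^{-c|z-w|/\mu(z)}$. This too is false in general (\S\ref{subsec:szego}), which is why $\rho$ appears here. We do not claim that $\D$ is sharp at intermediate times, or that the exponent $1/(d-1)$ is optimal for $d>2$. The cancellation conditions of \cite{Rai12} play no role in our proofs, and we do not treat them.
\end{rem}

\section{Preliminary computations}\label{sec:prelim}

\subsection{The size functions}

\begin{lem}\label{lem:size}
For $z,\xi,w\in\C$ and $s,t,\delta>0$:
\begin{enumerate}
\item[(a)] $\min\{t^2,t^d\}\leq\tau\Lambda(z,t\mu(z))\leq d^2\max\{t^2,t^d\}$;
\item[(b)] $\Lambda(\xi,\delta)\leq2^d\Lambda(z,\delta)$ if $|z-\xi|\leq\delta$;
\item[(c)] $\rho(z,\xi)\leq C$ if $|z-\xi|\leq\mu(z)$;
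\item[(d)] $\mu(\xi)\leq C\mu(z)(1+\rho(z,\xi))^{d/2-1}$;
\item[(e)] $s/\mu(z)^2\leq C(1+\D(s,z,w))^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The largest of the numbers $\tau|A_{jk}(z)|\mu(z)^{j+k}$, $j,k\geq1$, equals $1$, and they vanish for $j+k>d$. This gives (a). Expanding $A_{jk}(\xi)$ about $z$ and using the binomial theorem gives $\Lambda(\xi,\delta)\leq\Lambda(z,\delta+|z-\xi|)$, and hence (b). If $|z-\xi|\leq\mu(z)$, then $\tau\Lambda(\xi,\mu(z))\leq C$ by (a) and (b), so $\mu(\xi)\geq c\mu(z)$ by (a). Integrating along a segment gives (c).

For (d), let $R=1+|z-\xi|/\mu(z)$ and $t=R\mu(z)/\mu(\xi)$. By (a) and (b),
\[
1\leq R^2\leq\tau\Lambda(z,R\mu(z))\leq2^d\tau\Lambda(\xi,t\mu(\xi))\leq C\max\{t^2,t^d\}.
\]
Thus $t\geq cR^{2/d}$, that is, $\mu(\xi)\leq C\mu(z)R^{1-2/d}$. Using this bound at each point of a path from $z$ to $\xi$, we get $\rho(z,\xi)\geq c\int_1^Rx^{2/d-1}dx$. Hence $R^{2/d}\leq C(1+\rho(z,\xi))$, and (d) follows. Finally, (d) gives $s/\mu(z)^2\leq C(1+\rho(z,\xi))^{d-2}s/\mu(\xi)^2$ for every $\xi$, which implies (e).
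\end{proof}

\subsection{Normalization}\label{subsec:normal}
Our estimates are invariant under two changes.

First, add $2\Rre f$ to $p$, where $f$ is a holomorphic polynomial. This multiplies each kernel by the unimodular function $e^{2i\tau\Imm(f(z)-f(w))}$ and conjugates all five operators \eqref{eq:ops} by the same function. For $M$, this is because $T(w,z)$ increases by $2\Imm(f(z)-f(w))$. The size functions do not change.

Second, for constants $z_0\in\C$ and $\delta,\lambda>0$, replace $(p,\tau,s,z,w)$ by
\[
\big(\lambda^{-1}p(z_0+\delta\,\cdot),\ \lambda\tau,\ s/\delta^2,\ (z-z_0)/\delta,\ (w-z_0)/\delta\big).
\]
This multiplies the kernels and $\p_s$ by $\delta^2$, and the four spatial operators by $\delta$. It divides $M$ and $\Lambda(z,\Delta)$ by $\lambda$, divides $\mu$ and $\Delta$ by $\delta$, and preserves $\rho$ and $\D$.

Take $z_0$ to be the point $z$ at which an estimate is wanted, and take $\lambda=\Lambda(z_0,\delta)$. After both changes, $z=0$ and $p$ belongs to the compact set
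\[
\PP=\Big\{q=\sum_{j,k\geq1,\ j+k\leq d}a_{jk}\zeta^j\bar\zeta^k:\ q\text{ is real and subharmonic},\ \sum|a_{jk}|=1\Big\}.
\]
In particular, $\Lambda(0,1)=1$. We call this \emph{normalizing at $z$ at scale $\delta$}. The numbers $z_0,\delta,\lambda$ are held fixed when derivatives are taken.

\section{Size estimates for $Y^JH$ -- Proof of Theorem \ref{thm:main}}\label{sec:H}

\subsection{The Brownian bridge formula}
We use the Feynman--Kac--It\^o formula in the following form \cite[Proposition 1.3, Lemma 1.7, Theorem 1.10]{BLM04}. Let $A$ be a real, divergence-free polynomial vector field on $\R^2$, and let $U\geq0$ be a polynomial. Then $\frac12(i\nabla+A)^2+U$ is essentially self-adjoint on $C_c^\infty$, and its heat kernel at time $t$ is
\[
\frac1{2\pi t}e^{-\frac{|z-w|^2}{2t}}\,\E\exp\Big(-i\int_0^tA(\beta_r)\cdot d\beta_r-\int_0^tU(\beta_r)\,dr\Big).
\]
Here $\beta$ is the Brownian bridge from $z$ to $w$ in time $t$, and the first integral is an It\^o integral. This kernel is continuous and Hermitian, and it satisfies the semigroup law at every point.

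Expanding $-\Zb Z$ gives $2\Box=\frac12(i\nabla+\tau a)^2+2\tau V$, where $a=(-p_{x_2},p_{x_1})$. Let $b$ be the standard planar bridge from $0$ to $0$ in time $1$, and put $\gamma_r=z+r(w-z)+\sqrt{s/2}\,b_r$. Taking $t=s/2$, we obtain
\begin{equation}\label{eq:FKI}
H(s,z,w)=\frac{e^{-|z-w|^2/s}}{\pi s}\,\E\,e^{-\tau\Phi},\qquad
\Phi=s\int_0^1V(\gamma_r)\,dr+i\int_0^1a(\gamma_r)\cdot d\gamma_r.
\end{equation}
Note that $\Rre\Phi\geq0$. In the same way, the heat kernel of $-\frac14\triangle+\tau V$ is
\[
h(s,z,w)=\frac{e^{-|z-w|^2/s}}{\pi s}\,\E\,e^{-\tau\Rre\Phi}\leq\frac1{\pi s}.
\]
We first bound every derivative of $H$ in terms of $h$, and then bound $h$.

\subsection{Mixed derivatives}

\begin{lem}\label{lem:deriv}
Let $p\in\PP$. Then $H$ is smooth for $s,\tau>0$. If $P$ is any product of the operators \eqref{eq:ops} and ordinary partial derivatives in $s,z,w,\tau$, then
\[
|PH(1,z,w)|\leq C(1+\tau+|z|+|w|)^N\,e^{-|z-w|^2/2}\,h(1,z,w)^{1/2}.
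\]
\end{lem}

\begin{proof}
Since $V$ and $a$ are polynomials, $\Phi$ is a polynomial in $s^{1/2}$ and the real coordinates of $z,w$. Its coefficients are linear combinations, with weights bounded uniformly over $\PP$, of the finitely many random variables
\[
\int_0^1r^jb_r^\alpha\,dr,\qquad\int_0^1r^jb_r^\alpha\,db_r^{(1)},\qquad\int_0^1r^jb_r^\alpha\,db_r^{(2)}\qquad(j+|\alpha|\leq d).
\]
Let $\Xi$ be $1$ plus the sum of their absolute values. All moments of $\Xi$ are finite. Indeed, $db_r=dB_r-(1-r)^{-1}b_r\,dr$ for a Brownian motion $B$, and $\|b_r\|_{L^m}\leq C_m(1-r)^{1/2}$ for every $m<\infty$. So the Burkholder--Davis--Gundy inequality bounds the $dB$-integrals, and Minkowski's inequality bounds the $dr$-integrals.

The operator $P$ has polynomial coefficients. By the product rule,
\[
P\big[(\pi s)^{-1}e^{-|z-w|^2/s-\tau\Phi}\big]=Q\,e^{-|z-w|^2/s-\tau\Phi},
\]
where $Q$ is a polynomial in $s^{\pm1/2}$, $\tau$ and the coordinates of $z,w$, of degree at most $N$, with coefficients bounded by $C\Xi^N$. As $|e^{-\tau\Phi}|\leq1$, dominated convergence allows us to differentiate \eqref{eq:FKI} under the expectation. The lemma now follows from the Cauchy--Schwarz inequality:
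\[
\E\big[\Xi^Ne^{-\tau\Rre\Phi}\big]\leq C\big(\E\,e^{-2\tau\Rre\Phi}\big)^{1/2}\leq C\big(\E\,e^{-\tau\Rre\Phi}\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Decay of the scalar kernel}

\begin{lem}\label{lem:decay}
$h(s,z,w)\leq Cs^{-1}e^{-c\D(s,z,w)}$.
\end{lem}

\begin{proof}
Let $\omega$ be Brownian motion with generator $\frac14\triangle$, started at $z$, and let $F_t=\exp(-\tau\int_0^tV(\omega_r)\,dr)$. We cut the path into steps. Put $\sigma_0=0$ and $\xi_j=\omega_{\sigma_j}$, and let $\sigma_{j+1}$ be the first time $t>\sigma_j$ at which
\[
|\omega_t-\xi_j|=\mu(\xi_j)\qquad\text{or}\qquad t-\sigma_j=\mu(\xi_j)^2.
\]
Since $\omega$ is continuous and $\mu$ is locally bounded away from zero, $\sigma_j\to\infty$.

We claim that $\E F_{\sigma_1}\leq\theta$ for some $\theta<1$ depending only on $d$. Normalize at $z$ at scale $\mu(z)$. Then $p\in\PP$, and $\tau\geq1$ by Lemma \ref{lem:size}(a). By Brownian scaling, $\sigma_1$ becomes the minimum $\sigma$ of $1$ and the exit time from the unit disc. The function
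\[
q\mapsto\E\exp\Big(-\int_0^\sigma q_{\zeta\bar\zeta}(\omega_r)\,dr\Big)
\]
is continuous on $\PP$. It is everywhere less than $1$, because $\sigma>0$ and Brownian motion almost surely spends no time in the zero set of a nonzero polynomial. The claim follows by compactness. The strong Markov property then gives $\E F_{\sigma_j}\leq\theta^j$.

Define $\nu$ by $\sigma_\nu\leq s<\sigma_{\nu+1}$. By Lemma \ref{lem:size}(c), consecutive points of the chain $\xi_0,\dots,\xi_\nu,\omega_s$ are within $\rho$-distance $C$. Also $s<\sum_{j\leq\nu}\mu(\xi_j)^2$, so $s/\mu(\xi_j)^2\leq\nu+1$ for some $j\leq\nu$. Using this $\xi_j$ in the definition of $\D$ gives $\D(s,z,\omega_s)\leq C(\nu+1)$. Since $F_s\leq F_{\sigma_j}$ on $\{\nu=j\}$, for small $c$ we have
\[
\int_\C h(s,z,\zeta)e^{c\D(s,z,\zeta)}\,dA(\zeta)=\E\big[F_se^{c\D(s,z,\omega_s)}\big]\leq\sum_{j\geq0}\theta^je^{cC(j+1)}\leq C.
\]

It remains to make this bound pointwise. For every $\zeta$, the triangle inequality and \eqref{eq:Drho} give $\D(2s,z,w)\leq2\D(s,z,w)\leq2\D(s,z,\zeta)+2\D(s,w,\zeta)$. By the semigroup law, Cauchy--Schwarz, and $h\leq1/(\pi s)$,
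\[
e^{\frac c4\D(2s,z,w)}h(2s,z,w)\leq\sup_{v\in\C}\int_\C h(s,v,\zeta)^2e^{c\D(s,v,\zeta)}\,dA(\zeta)\leq\frac Cs.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Normalize at $z$ at scale $s^{1/2}$, so that $s=1$, $z=0$ and $p\in\PP$. Write $\D=\D(1,0,w)$. The two lemmas give
\begin{equation}\label{eq:raw}
|\p_s^kY^JH(1,0,w)|\leq C(1+\tau+|w|)^Ne^{-|w|^2/2}e^{-c\D}.
\end{equation}
Moreover,
\begin{equation}\label{eq:absorb}
1\leq(1+\tau)\Lambda(0,\Delta)\qquad\text{and}\qquad\tau=\tau\Lambda(0,1)\leq C(1+\D)^{d^2}.
\end{equation}
The first inequality holds because $\Lambda(0,1)=1$ and $\tau\Lambda(0,\mu(0))\geq1$. The second follows from Lemma \ref{lem:size}(a) and (e). Use the first to insert the factor $\Lambda(0,\Delta)^n$ into \eqref{eq:raw}. Then absorb the powers of $1+\tau$ into $e^{-c\D/2}$, by the second, and the powers of $1+|w|$ into $e^{-|w|^2/4}$. This gives \eqref{eq:main}. \qed

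\subsection{Proof of Proposition \ref{prop:transfer}}
We interpolate, as in the last step of the argument in \cite{Rai12}. Since $\p_sH=\Zb ZH$, we may take $k=0$. Normalize as above, and put
\[
L=1+\tau+|w|,\qquad\epsilon=\tfrac12\min\{1,\mu(0),\mu(w)\},\qquad m=\mu(0)^{-2}+\mu(w)^{-2}.
\]
Then $\epsilon^{-1}\leq CL^d$. Let $B\subset\C^2\times[\tau,\infty)$ be a cube of side $\epsilon$ with a vertex at $(0,w,\tau)$. The function $\mu$ decreases as $\tau$ increases, so the hypothesis and Lemma \ref{lem:size}(c), (d) give $\|H\|\leq Ce^{-cm}$ in the supremum norm on $B$. The Landau--Kolmogorov inequality on $B$ reads
\[
\epsilon^j\|\nabla^jH\|\leq C\|H\|^{1/2}\Big(\sum_{i\leq2j}\epsilon^i\|\nabla^iH\|\Big)^{1/2}.
\]
With Lemma \ref{lem:deriv}, it gives $|Y^JH(1,0,w)|\leq CL^Ne^{-cm/2}$. Take the geometric mean of this bound and \eqref{eq:raw}, and use \eqref{eq:absorb} as before. \qed

\section{Size estimates for $Y^J\Hw$ and $Y^J\Gw$ -- Proof of Theorem \ref{thm:tilde}}\label{sec:tilde}

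\subsection{Integration in time}
The polar decomposition of $\Zb$ gives $\Zb e^{-s\Boxw}=e^{-s\Box}\Zb$ on the domain of $\Zb$. For the distribution kernels, this says
\begin{equation}\label{eq:inter}
\Zb\Hw=-\Wb H.
\end{equation}
Hence $\Boxw e^{-s\Boxw}$ has kernel $K=Z\Wb H$. By the spectral theorem,
\[
\Gw(s,z,w)=\int_s^\infty K(r,z,w)\,dr,\qquad\text{and}\qquad
\Hw(s,z,w)=-\int_0^sK(r,z,w)\,dr\quad\text{for }z\neq w.
\]
Theorem \ref{thm:main} applies to $Y^JK$, with $\ell+2$ in place of $\ell$, and justifies differentiating under both integrals. Both $\Lambda(z,\Delta)$ and $\D$ are nondecreasing in time, and $\Lambda(z,\Delta)\leq d^2/\tau$ and $\D\geq\rho$. Integrating \eqref{eq:main} therefore gives
\begin{align}
|Y^J\Gw(s,z,w)|&\leq C\tau^{-n}s^{-1-\ell/2}e^{-c\D(s,z,w)},\label{eq:Gfirst}\\
|Y^J\Hw(s,z,w)|&\leq C\Lambda(z,\Delta)^n|z-w|^{-2-\ell}e^{-\frac{|z-w|^2}{8s}}e^{-c\rho(z,w)}.\label{eq:Hfirst}
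\end{align}
The second estimate proves \eqref{eq:Hw} when $|z-w|\geq\Delta$.

\subsection{Near the diagonal}
If $|z-w|<\Delta$, normalize at $z$ at scale $\Delta$. Then $z=0$, $|w|<1$, $\min\{s,\mu(0)\}=1$, and $\tau\leq d^2$. By Lemma \ref{lem:size}(c), it suffices to show that $|Y^J\Hw(s,0,w)|\leq C$.

Fix $\chi\in C_c^\infty(\{|\zeta|<3\})$ with $\chi=1$ for $|\zeta|\leq2$, and let $u=\chi(\zeta)e^{\tau p(\zeta)}\Hw(s,\zeta,w)$. By \eqref{eq:inter},
\[
\p_{\bar\zeta}u=g,\qquad g=e^{\tau p}\big(\chi_{\bar\zeta}\Hw-\chi\Wb H\big).
\]
Either $s=1$, or $\mu(0)=1$ and so $\tau\geq1$. In both cases $\Lambda(\zeta,\min\{\mu(\zeta),s^{1/2}\})\leq C$ for $|\zeta|\leq3$. On this region the operators \eqref{eq:ops} differ from ordinary derivatives by polynomials with bounded derivatives. Also $|\zeta-w|\geq1$ on the support of $\chi_{\bar\zeta}$. Thus \eqref{eq:main} and \eqref{eq:Hfirst} bound each ordinary derivative of $g$ in $(\zeta,w,\tau)$ by a constant $C$.

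Since $u$ has compact support in $\zeta$, it is the convolution in $\zeta$ of $g$ with $1/(\pi\zeta)$. So $u$ is smooth and each of its derivatives is bounded by a constant $C$. This completes the proof of \eqref{eq:Hw}.

\subsection{The remaining estimates}
Let $s\to\infty$ in $S=\Hw-\Gw$. From \eqref{eq:Hw} and \eqref{eq:Gfirst},
\begin{equation}\label{eq:S}
|Y^JS(z,w)|\leq C\tau^{-n}\mu(z)^{-2-\ell}e^{-c\rho(z,w)}.
\end{equation}
By Lemma \ref{lem:size}(d), it is enough to prove \eqref{eq:Gw} with $\mu(z)$ in place of $\mu(w)$. For $s\geq\mu(z)^2$ this follows from \eqref{eq:Gfirst}. For $s\leq\mu(z)^2$ we have $\D\leq\rho+1$, and it follows from \eqref{eq:Hw} and \eqref{eq:S}.

Finally, suppose that $\p_s^kY^JS=0$. If $k\geq1$, then $\p_s^kY^J\Hw=-\p_s^{k-1}Y^JK$, and Theorem \ref{thm:main} applies. If $k=0$ and $s\leq\mu(z)^2$, use \eqref{eq:Hw} and $\D\leq\rho+1$. If $k=0$ and $s\geq\mu(z)^2$, then $\tau^{-1}\leq\Lambda(z,\Delta)$, and we take the geometric mean of \eqref{eq:Hw} and \eqref{eq:Gfirst}. This leaves an extra power of $s/\mu(z)^2$, which is absorbed into $e^{-c\D}$ by Lemma \ref{lem:size}(e). \qed

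\section{Failure of the original decay factors}\label{sec:false}

\subsection{Decay in time -- Proof of Proposition \ref{prop:false}}
Let $\lambda_0$ be the bottom of the spectrum of $\Box$. Normalize at any point $\xi$ at scale $\mu(\xi)$, so that $p\in\PP$ and $\tau\leq d^2$, and test the form $\|Z\varphi\|^2$ on a fixed bump function. In the original variables this gives $\lambda_0\leq C\mu(\xi)^{-2}$. So it suffices to prove that $\lambda\leq\lambda_0$.

Suppose that $\lambda_0<\lambda'<\lambda$, and choose $u\neq0$ in the spectral subspace of $\Box$ for $[0,\lambda']$. For $\varphi\in C_c^\infty(U)$,
\[
|\langle\varphi,u\rangle|^2\leq\|e^{-s\Box/2}\varphi\|^2\|e^{s\Box/2}u\|^2
\leq\langle e^{-s\Box}\varphi,\varphi\rangle\,e^{\lambda's}\|u\|^2=O(e^{(\lambda'-\lambda)s}).
\]
Letting $s\to\infty$ shows that $u=0$ on $U$. On the other hand, $v(t,\cdot)=\cosh(t\sqrt\Box)u$ solves $(\p_t^2-\Box)v=0$ on $\R\times\C$. This equation is elliptic with polynomial coefficients, so $v$ is real analytic \cite[Theorem 8.6.1]{Hor}. Hence $u=v(0,\cdot)$ vanishes identically, a contradiction.

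If $\triangle p$ is not constant, then $\mu^{-2}\geq\tau V$ is unbounded. For every $\lambda$, \eqref{eq:claim} would then give decay at rate $\lambda$ on the nonempty open set $\{c\mu^{-2}>\lambda\}$, which is impossible. \qed

\subsection{Decay in space}\label{subsec:szego}
The first estimate in either Theorem 4.4 or Theorem 4.5 of \cite{Rai12} implies, on letting $s\to\infty$ or $s\to0$ respectively, that
\begin{equation}\label{eq:Sfalse}
|S(z,w)|\leq C\max\{\mu(z)^{-2},\mu(w)^{-2}\}\,e^{-c|z-w|/\mu(z)}.
\end{equation}
We show that this fails for $p(x+iy)=x^4$ and $\tau=1$. The computation of the kernel follows Nagel \cite{Nag86}, and the use of complex zeros follows Christ and Geller \cite{ChGe92}.

The Fourier transform in $y$ turns $2\Zb$ into $\p_x-\eta+4x^3$, whose null space is spanned by $e^{\eta x-x^4}$. Hence
\[
S(x+iy,x)=\frac{e^{-2x^4}}{2\pi}\int_\R e^{i\eta y}\frac{e^{2\eta x}}{I(\eta)}\,d\eta,\qquad I(\eta)=\int_\R e^{2\eta t-2t^4}\,dt.
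\]
Here $1/\mu(x+iy)\geq|x|$, and $\mu$ does not depend on $y$. So \eqref{eq:Sfalse} gives $|S(x+iy,x)|\leq C_xe^{-c|x||y|}$. By Fourier inversion, $1/I$ extends holomorphically to $|\Imm\eta|<c|x|$. Since $x$ is arbitrary, the entire function $I$ has no zeros. But $|I(\eta)|\leq Ce^{C|\eta|^{4/3}}$, so Hadamard's theorem gives $I(\eta)=e^{\alpha+\beta\eta}$. This is impossible, because $I(\eta)\to\infty$ at both ends of the real axis.

\begin{thebibliography}{99}

\bibitem{BaKa} M.~Baraniewicz and K.~Kaleta, \emph{Integral kernels of Schr\"odinger semigroups with nonnegative locally bounded potentials}, arXiv:2302.13886.

\bibitem{Ber96} B.~Berndtsson, \emph{$\dbar$ and Schr\"odinger operators}, Math. Z. \textbf{221} (1996), 401--413.

\bibitem{BoRa13} A.~Boggess and A.~Raich, \emph{Heat kernels, smoothness estimates and exponential decay}, J. Fourier Anal. Appl. \textbf{19} (2013), 180--224; arXiv:1004.0193.

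\bibitem{BLM04} K.~Broderix, H.~Leschke and P.~M\"uller, \emph{Continuous integral kernels for unbounded Schr\"odinger semigroups and their spectral projections}, J. Funct. Anal. \textbf{212} (2004), 287--323; arXiv:math-ph/0209020.

\bibitem{Car78} R.~Carmona, \emph{Pointwise bounds for Schr\"odinger eigenstates}, Comm. Math. Phys. \textbf{62} (1978), 97--106.

\bibitem{ChWa} X.~Chen and J.~Wang, \emph{Two-sided heat kernel estimates for Schr\"odinger operators with unbounded potentials}, arXiv:2301.06744.

\bibitem{Chr91} M.~Christ, \emph{On the $\dbar$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem{ChGe92} M.~Christ and D.~Geller, \emph{Counterexamples to analytic hypoellipticity for domains of finite type}, Ann. of Math. (2) \textbf{135} (1992), 551--566.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

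\bibitem{Kur00} K.~Kurata, \emph{An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly elliptic operators with non-negative potentials}, J. London Math. Soc. (2) \textbf{62} (2000), 885--903.

\bibitem{Nag86} A.~Nagel, \emph{Vector fields and nonisotropic metrics}, Beijing Lectures in Harmonic Analysis, Ann. of Math. Stud. 112, Princeton Univ. Press, 1986, 241--306.

\bibitem{NRSW89} A.~Nagel, J.-P.~Rosay, E.~M.~Stein and S.~Wainger, \emph{Estimates for the Bergman and Szeg\"o kernels in $\C^2$}, Ann. of Math. (2) \textbf{129} (1989), 113--149.

\bibitem{Rai06} A.~Raich, \emph{Heat equations in $\R\times\C$}, J. Funct. Anal. \textbf{240} (2006), 1--35; arXiv:math/0508571.

\bibitem{Rai07} A.~Raich, \emph{Pointwise estimates for relative fundamental solutions of heat equations in $\R\times\C$}, Math. Z. \textbf{256} (2007), 193--220; arXiv:math/0605349.

\bibitem{Rai12} A.~Raich, \emph{Heat equations and the weighted $\dbar$-problem}, Commun. Pure Appl. Anal. \textbf{11} (2012), 885--909; arXiv:0704.2768. Theorem numbers refer to the arXiv source.

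\end{thebibliography}

\end{document}
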